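\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}[1]{\mathbb{P}\left[{#1}\right]}
\newcommand{\e}[1]{\mathbb{E}\left[{#1}\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\geo}{\operatorname{Geo}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\title{All or Nothing for Recursive Search\\ and Catalan Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that V\'azquez's recursive search network has a single sharp phase transition, as he predicted from simulations in 2001. Below the critical point the average degree has a finite limit. Above it the average degree is asymptotic to $\log n$, the in-degrees follow a power law with exponent $2$, and almost all vertices link to the root. The same proof shows that the phase transition of Catalan percolation is sharp.
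\end{abstract}

\section{Introduction}

Many models of growing networks let a new vertex find its neighbours by exploring the graph from a random starting point. They explain how heavy-tailed degrees can arise when nobody knows the whole network. They are also hard to analyse, because every exploration changes the graph seen by later ones.

V\'azquez~\cite{V01,V03} introduced the \emph{recursive search model} in 2001. A new vertex links to a random old vertex, follows each link of that vertex with probability $p$, and continues recursively, linking to everything it finds. Leskovec, Kleinberg and Faloutsos~\cite{LKF} discuss it as a close relative of their Forest Fire model. The cases $p=0$ and $p=1$ are exactly solvable; for the latter see also~\cite{KR}. From simulations, V\'azquez predicted a transition near $p=0.4$, from a finite average degree to a power law with exponent $2$ and infinite mean. The prediction is discussed again in his recent survey~\cite{V26}. Logarithmic diameter bounds are known for models of this type~\cite{Meh}, and Kanade, Levi, Lotker, Mallmann-Trenn and Mathieu~\cite{Kanade} studied the distance to the initial graph in a restricted Forest Fire model. We know of no proof of V\'azquez's prediction.

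Gravner and Kolesnik~\cite{GK} introduced \emph{Catalan percolation} in a different context. Each diagonal of a large convex polygon is open with probability $p$, and one asks for a triangulation by open diagonals. Three thresholds arise: the probability of success stops being exponentially small at $p_c^-$, becomes bounded away from $0$ at $p_c$, and tends to $1$ beyond $p_c^+$. Archer, Hartarsky, Kolesnik, Olesker-Taylor, Schapira and Valesin~\cite{Archer} proved that $p_c$ lies strictly between $1/4$ and the threshold of oriented site percolation. Kolesnik, Zakharov and Zhukovskii~\cite{KZZ} proved that $p_c<1/2$. Whether the three thresholds coincide was left open in~\cite{Archer}, and to our knowledge has remained so.

We show that these two questions are essentially the same, and we answer both. An event holds \emph{asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as the number of vertices grows.

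\subsection{Our approach and outline}

Our starting point is the method of Mehrabian and Wormald~\cite{MW} for random-surfer trees. They attach each vertex to its uniformly chosen starting point, and record the effect of its walk in an edge weight that may be negative. This gives a random recursive tree, along whose branches the depth is a reflected random walk.

We use their idea twice. First, we pass to the tree of starting points. Along a branch of this tree, the existence of an edge of the network turns out to be a triangulation problem, with random triangles in place of random diagonals. The random surfer is the greedy algorithm for this problem, and it succeeds only for $p>1/2$. Second, to get down to the critical point, we build a surfer whose steps are long blocks of vertices. Again a stack height with signed increments records all that matters. We prove that it has negative drift as soon as polygons of one large scale are reliably triangulable.

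The remaining task is to find such a scale. We do this with differential inequalities, in the tradition of Menshikov~\cite{Men} and Aizenman and Barsky~\cite{AB}. The new observation is that adding a vertex can destroy triangulability only if a certain ear is pivotal. This lets us count \emph{runs} of possible apexes of a triangle, rather than individual apexes.

Section~\ref{sec:def} contains the definitions and results, and Section~\ref{sec:transform} transforms the network model. Upper and lower bounds for the triangulation probability are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. We return to the network in Section~\ref{sec:network} and conclude in Section~\ref{sec:conclude}. The proof of one standard lemma is in the appendix.

\section{Definitions and main results}
\label{sec:def}

\begin{definition}[Recursive search model~\cite{V01}]
Let $p\in(0,1)$. The directed graph $G_1$ consists of one vertex, the \emph{root}. To obtain $G_{n+1}$ from $G_n$, choose a uniformly random vertex of $G_n$, and retain each edge of $G_n$ independently with probability $p$. Add a new vertex, with an edge to the chosen vertex and to every vertex reachable from it along retained edges. The retained edges serve only for this search; no edge is deleted.
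\end{definition}

One may think of an author who reads a random paper, looks up each of its references with probability $p$, treats those papers in the same way, and finally cites everything she has read.

The \emph{depth} of a vertex is the length of a shortest directed path from it to the root. Our main result about the network is the following.

\begin{theorem}
\label{thm:network}
For every $p\in(0,1)$ there is a random variable $D$ such that, for each $d$, the proportion of vertices of $G_n$ with in-degree $d$ converges in probability to $\p{D=d}$. There is a constant $p_c\in[1/4,1/2]$ with the following properties.
\begin{enumerate}
\item[(a)] If $p<p_c$, there are $\chi,\mu,\eps\in(0,\infty)$ such that a.a.s.\ $G_n$ has $(\chi+o(1))n$ edges and a uniformly random vertex has depth $(\mu+o(1))\log n$. Moreover, $\e{D}=\chi$ and $\p{D\ge d}=O(d^{-1-\eps})$.
\item[(b)] If $p>p_c$, then a.a.s.\ $G_n$ has $(1+o(1))\,n\log n$ edges and a uniformly random vertex has depth $1$. Moreover, $\p{D\ge d}\sim 1/d$ as $d\to\infty$.
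\end{enumerate}
\end{theorem}

A tail of order $1/d$ is what is meant by degree exponent $2$. Notice that nothing in (b) depends on $p$, not even the leading constants. Also, (b) implies that almost all pairs of vertices are within undirected distance $2$.

We now define the triangulation problem, in two versions.

\begin{definition}[Random triangulation models]
Fix $k\in\{2,3\}$ and $p\in[0,1]$. Every set of $k$ integers is a \emph{coin}, and coins are \emph{open} independently with probability $p$. We view a finite set of integers as a convex polygon whose vertices appear in increasing order. The set is \emph{triangulable} if this polygon has a triangulation in which all diagonals (for $k=2$) or all triangles (for $k=3$) are open. Sets of two elements are triangulable.
\end{definition}

Write $[u,v]=\{u,u+1,\dots,v\}$. For $m\ge1$, let $A_m$ be the event that $[0,m]$ is triangulable, and let $\tau_m=\tau_m(p)=\p{A_m}$. Every set of $m+1$ integers is triangulable with probability $\tau_m$. The case $k=2$ is Catalan percolation: in the language of~\cite{Archer}, $\tau_m$ is the probability that $\{0,m\}$ is occupied, given that it is open. The case $k=3$ governs the network.

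\begin{theorem}
\label{thm:sharp}
For each $k\in\{2,3\}$ there is $p_c=p_c(k)\in[1/4,1/2]$ with the following properties.
\begin{enumerate}
\item[(a)] If $p<p_c$, there are $C<\infty$ and $\gamma<1$ such that $\tau_m\le C\gamma^m$ for all $m$.
\item[(b)] If $p>p_c$, there is $c>0$ such that $\tau_m\ge 1-m^{-c}$ for all large $m$.
\end{enumerate}
\end{theorem}

The constant in Theorem~\ref{thm:network} is $p_c(3)$. Taking $k=2$ gives the following.

\begin{corollary}
In Catalan percolation, $p_c^-=p_c=p_c^+$.
\end{corollary}

We collect some notation. All logarithms are natural. Set
\[
\chi(p)=\sum_{m\ge1}\tau_m(p),\qquad p_c=\sup\{p:\chi(p)<\infty\},\qquad h_m=\p{A_m\setminus A_{m+1}} .
\]
A coin $e$ is \emph{pivotal} for $A_m$ if changing its state changes whether $A_m$ holds. Let $I_m(e)$ be the probability of this. Since $A_m$ is increasing, Russo's formula gives $\tau_m'=\sum_e I_m(e)$, where the prime denotes the derivative in $p$.

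The next lemma combines the rotational symmetry of the polygon with an inequality of Talagrand~\cite{Tal}, in the manner of Friedgut and Kalai~\cite{FK}. Its proof is in the appendix.

\begin{lemma}
\label{lem:influence}
There is an absolute constant $c_1>0$ such that the following hold for all $m\ge3$.
\begin{enumerate}
\item[(a)] Every coin $e$ satisfies $I_m(e)\le 3\tau_m'/m$.
\item[(b)] If $0<p<p+\delta<1$ and $\tau_m(p)\ge m^{-c_1\delta}$, then $\tau_m(p+\delta)\ge 1-m^{-c_1\delta}$.
\end{enumerate}
\end{lemma}

\section{Transformation of the recursive search model}
\label{sec:transform}

Call integers $u<v$ \emph{linked} if $v=u+1$, or if $[u,v]$ is triangulable and, in the case $k=2$, the coin $\{u,v\}$ is open. A \emph{chain} is an increasing sequence in which consecutive terms are linked. Pasting triangulations together gives the following rule.
\begin{equation}
\label{paste}
\text{If a chain from $u$ to $v$ is triangulable as a set, then so is $[u,v]$.}
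\end{equation}

Let $T_n$ be the tree in which the parent of each non-root vertex is the vertex where its search began. It is a \emph{random recursive tree}: each vertex is attached to a uniformly random earlier one. We call the distance to the root in $T_n$ the \emph{level} of a vertex.

\begin{lemma}
\label{lem:transform}
The graph $G_n$ can be generated as follows. Sample $T_n$ and, independently, coins for $k=3$ on its vertices. Put an edge from $v$ to $u$ exactly when $u$ is a proper ancestor of $v$ and the vertex set of the tree path between them is triangulable.
\end{lemma}

\begin{proof}
Let the search of $v$ retain the edge from $w$ to $u$ when the coin $\{u,w,v\}$ is open. Different pairs (search, edge) use different coins, so this generates the right distribution. By induction, all edges lead to ancestors.

If $u$ is not the parent of $v$, there is an edge from $v$ to $u$ exactly when some $w$ has an edge to $u$, receives an edge from $v$, and makes $\{u,w,v\}$ open. Such a $w$ lies on the tree path between $u$ and $v$. Triangulability of the path obeys the same recursion, with $w$ the apex of the triangle on the side $uv$.
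\end{proof}

Give each edge of $T_n$ a weight equal to the depth of the child minus the depth of the parent. The weights are at most $1$ and may be negative. By Lemma~\ref{lem:transform}, the total weight of a branch with $m$ edges is distributed as the least number of steps in a chain from $0$ to $m$.

Following one chain greedily, instead of the best one, gives the reflected walk of~\cite{MW}. For $k=2$ this is the ear clipping idea of~\cite{KZZ}.

\begin{lemma}
\label{lem:bounds}
For $k\in\{2,3\}$ we have $1/4\le p_c\le1/2$.
\end{lemma}

\begin{proof}
The polygon $[0,m]$ has at most $4^{m-1}$ triangulations, and each needs at least $m-2$ open coins. Hence $\chi(p)<\infty$ for $p<1/4$.

For the upper bound we maintain a chain from $0$ to $m$, for $m=1,2,\dots$. Append $m+1$ to the chain. As long as the chain has at least three terms, let $u,w,m+1$ be the last three, and inspect the coin $\{u,w,m+1\}$ if $k=3$, or $\{u,m+1\}$ if $k=2$. If it is open, delete $w$ and repeat; otherwise stop. By \eqref{paste} we still have a chain, and no coin is inspected twice. Thus the number $Z_m$ of steps in the chain is a Markov chain with
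\[
Z_{m+1}=\max\{Z_m+1-\geo(1-p),\,1\},
\]
where the geometric variables are independent and take the value $j\ge0$ with probability $p^j(1-p)$. For $p>1/2$ the drift is negative, so $(Z_m)$ is positive recurrent. As $Z_m=1$ implies $A_m$, we get $\chi(p)=\infty$.
\end{proof}

\section{Upper bounds for the triangulation probability}
\label{sec:upper}

In this section we prove Theorem~\ref{thm:sharp}(a). We also prove that $\sum_m\tau_m/m$ diverges for $p>p_c$, which is the input for the next section. Both proofs use two ways of finding pivotal coins.

\begin{lemma}
\label{lem:hazard}
For $m\ge2$ we have $h_m\le 3\tau_{m+1}'/m$.
\end{lemma}

\begin{proof}
Let $e=\{0,m,m+1\}$ if $k=3$, and $e=\{0,m\}$ if $k=2$. The event $A_m$ does not depend on $e$. If $A_m$ holds and $e$ is open, we can add the ear at $m+1$, so $A_{m+1}$ holds. Hence $e$ is pivotal for $A_{m+1}$ on $A_m\setminus A_{m+1}$. Now apply Lemma~\ref{lem:influence}(a).
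\end{proof}

Let $Y_m$ be the set of $i\in[1,m-1]$ for which both $[0,i]$ and $[i,m]$ are triangulable. In any triangulation witnessing $A_m$, the triangle on the side $\{0,m\}$ has its apex in $Y_m$. Let $M_{m,r}$ be the event that $Y_m$ contains some $i$ with $r\le i\le m-r$.

\begin{lemma}
\label{lem:apex}
For every $r\ge1$ and every compact interval $J\subset(0,1)$ there is $C>0$ such that, for all $m\ge3$ and $p\in J$,
\[
\tau_m\le \p{M_{m,r}}+C\tau_m'/m .
\]
\end{lemma}

\begin{proof}
For each $i\in[1,m-1]$ with $i<r$ or $i>m-r$, take the coin $\{0,i,m\}$ if $k=3$, and those of $\{0,i\}$ and $\{i,m\}$ that are diagonals if $k=2$. Let $E$ be the set of all these coins, so $|E|\le4r$.

Take a configuration in $A_m\setminus M_{m,r}$, and close the coins of $E$ one at a time. The event $M_{m,r}$ is increasing, so it remains false. At the end no triangle on the side $\{0,m\}$ is available, and $A_m$ fails. So at some moment a coin of $E$ was pivotal. Changing coins in $E$ alters the probability of a configuration by a factor of at most $\lambda^{-4r}$, where $\lambda=\min\{p,1-p\}$. Therefore
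\[
\p{A_m\setminus M_{m,r}}\le\lambda^{-4r}\sum_{e\in E}I_m(e),
\]
and Lemma~\ref{lem:influence}(a) completes the proof.
\end{proof}

\begin{lemma}
\label{lem:exponential}
If $\chi(p_1)<\infty$ and $0<p_0<p_1$, then $\tau_m(p_0)$ decays exponentially in $m$.
\end{lemma}

\begin{proof}
Choose $r\ge3$ with $\sum_{m\ge r}\tau_m(p_1)\le1/8$, and take $C$ from Lemma~\ref{lem:apex} with $J=[p_0,p_1]$. For $N\ge r$ and $z\ge1$, let
\[
F(p,z)=\sum_{m=r}^N\tau_m(p)z^m,\qquad H=z\,\partial_zF .
\]
By the union bound and independence, $\p{M_{m,r}}\le\sum_{r\le i\le m-r}\tau_i\tau_{m-i}$. Multiplying the inequality of Lemma~\ref{lem:apex} by $mz^m$ and summing gives
\[
H\le 2FH+C\,\partial_pF .
\]
Thus $H\le2C\,\partial_pF$ whenever $F\le1/4$.

Follow the curve $p=p_1-s$, $z=\exp(s/(2C))$, for $0\le s\le p_1-p_0$. Along it, the derivative of $F$ is $-\partial_pF+H/(2C)$, which is non-positive whenever $F\le1/4$. Since $F\le1/8$ at $s=0$, it stays at most $1/8$. This holds for every $N$, so $\tau_m(p_0)\le\exp(-m(p_1-p_0)/(2C))$ for all $m\ge r$.
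\end{proof}

Theorem~\ref{thm:sharp}(a) follows from Lemmas~\ref{lem:bounds} and~\ref{lem:exponential}. In the next lemma, counting runs gains a factor of $m$ in the summability condition.

\begin{lemma}
\label{lem:runs}
If $\sum_m\tau_m(p_1)/m<\infty$, then $\chi(p)<\infty$ for all $p<p_1$. Consequently, $\sum_m\tau_m(p)/m=\infty$ for every $p>p_c$.
\end{lemma}

\begin{proof}
The integral of $\sum_m\tau_m'/m$ over $[0,p_1]$ is finite. Since $\chi$ is monotone, it suffices to consider $p\in(0,p_1)$ at which $\sum_m\tau_m'/m<\infty$. Fix such a $p$. Then $\sum_m h_m<\infty$ by Lemma~\ref{lem:hazard}, and $\liminf_m\tau_m=0$ by the hypothesis.

Let $g_m=\p{A_{m+1}\setminus A_m}=h_m+\tau_{m+1}-\tau_m$. Summing from $m=r$, and letting the upper limit grow along a sequence on which $\tau_m\to0$, gives
\begin{equation}
\label{gh}
\tau_r+\sum_{m\ge r}g_m=\sum_{m\ge r}h_m .
\end{equation}
Choose $r$ so that the right-hand side is at most $1/4$.

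Suppose that $M_{m,r}$ holds. Then either $r\in Y_m$, or there is $i\in[r,m-r-1]$ with $i\notin Y_m$ and $i+1\in Y_m$. In the latter case, one of the following occurs.
\begin{itemize}
\item The sets $[0,i+1]$ and $[i+1,m]$ are triangulable, but $[0,i]$ is not. This has probability $g_i\tau_{m-i-1}$.
\item The sets $[0,i+1]$ and $[i+1,m]$ are triangulable, but $[i,m]$ is not. By reflection symmetry this has probability $\tau_{i+1}h_{m-i-1}$.
\end{itemize}
The probabilities factorize because $[0,i+1]$ and $[i,m]$ have no triangle or diagonal in common. So, for $m\ge2r$,
\[
\p{M_{m,r}}\le\tau_r\tau_{m-r}+\sum_{i=r}^{m-r-1}\left(g_i\tau_{m-i-1}+\tau_{i+1}h_{m-i-1}\right),
\]
while $M_{m,r}$ is empty for $m<2r$. Write $\chi_N=\sum_{m\le N}\tau_m$. By \eqref{gh},
\[
\sum_{m\le N}\p{M_{m,r}}\le\chi_N\Big(\tau_r+\sum_{i\ge r}g_i+\sum_{j\ge r}h_j\Big)\le\frac{\chi_N}{2}.
\]
Summing Lemma~\ref{lem:apex} over $3\le m\le N$ now gives
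\[
\chi_N\le2+\frac{\chi_N}{2}+C\sum_{m}\frac{\tau_m'}{m}.
\]
Hence $\chi_N$ is bounded uniformly in $N$.
\end{proof}

\section{Lower bounds for the triangulation probability}
\label{sec:lower}

Here we prove Theorem~\ref{thm:sharp}(b). For $\eta\in(0,1)$, define
\[
\Pi_{n,\eta}(p)=\p{A_m\text{ holds for all }m\text{ with }n\le m\le(1+\eta)n}.
\]
We first find scales on which this probability is close to $1$.

\begin{lemma}
\label{lem:scale}
For every $p\in(p_c,1)$ there is $\eta\in(0,1)$ with $\limsup_n\Pi_{n,\eta}(p)=1$.
\end{lemma}

\begin{proof}
Let $\delta=(p-p_c)/5$, $\eta=\delta/12$ and $p_j=p_c+j\delta$, so that $p_5=p$. Write $N=\lfloor(1+\eta)n\rfloor$. By Lemma~\ref{lem:hazard},
\[
\Pi_{n,\eta}\ge\tau_n-\sum_{m=n}^{N-1}h_m\ge\tau_n-\frac3n\sum_{m=n+1}^{N}\tau_m' .
\]
Average this over $[p_j,p_{j+1}]$. The last sum has at most $\eta n$ terms, and $\Pi_{n,\eta}$ and $\tau_n$ are increasing in $p$. We obtain
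\begin{equation}
\label{average}
\Pi_{n,\eta}(p_{j+1})\ge\tau_n(p_j)-\frac14\max_{n\le m\le N}\big(1-\tau_m(p_j)\big).
\end{equation}

By Lemma~\ref{lem:runs}, infinitely many $n$ satisfy $\tau_n(p_1)\ge1/\log^2n$. Let $n$ tend to infinity through these values. Lemma~\ref{lem:influence}(b) gives $\tau_n(p_2)\ge3/4$ for large $n$. Then \eqref{average} gives $\Pi_{n,\eta}(p_3)\ge1/2$, so $\tau_m(p_3)\ge1/2$ for all $m\in[n,N]$. By Lemma~\ref{lem:influence}(b) again, $\tau_m(p_4)\ge1-n^{-c_1\delta}$ for all these $m$. A second use of \eqref{average} shows that $\Pi_{n,\eta}(p_5)\to1$.
\end{proof}

We now run a surfer on blocks of length about $n$. A block that fails could contain about $n$ vertices that have to be removed one at a time, and we cannot afford that. We avoid the problem by cutting a failed block into a few pieces, each of which a later block is likely to remove in one step.

\begin{lemma}
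\label{lem:surfer}
Let $p,\eta\in(0,1)$. If $\limsup_n\Pi_{n,\eta}(p)=1$, then $\inf_m\tau_m(p)>0$.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1/16)$ with $10\eps^{1/4}/\eta\le1/4$, and then $K$ with $(1-p)^K\le\eps/2$. Put $n'=n+K-1$ and $\ell=\lfloor\eta n/2\rfloor$. Fix $n\ge2$ such that
\[
K(1-\Pi_{n,\eta})\le\eps/2,\qquad n'+\ell\le(1+\eta)n,\qquad\lceil n'/\ell\rceil\le4/\eta .
\]

A \emph{piece} is a set $B$ of at least $2$ and at most $\ell+1$ integers. Its \emph{inner coins} are the coins contained in $B$, other than pairs of consecutive elements of $B$. A \emph{helper} for $B$ is a sequence $w_1<\dots<w_{n'}$ of integers larger than $\max B$.

An \emph{attempt} on $B$ considers $j=n,\dots,n'$ in turn. It stops and \emph{succeeds at $w_j$} if $B\cup\{w_1,\dots,w_j\}$ is triangulable and, in the case $k=2$, the coin $\{\min B,w_j\}$ is open. If no $j$ works, it fails. Apart from the inner coins of $B$, an attempt inspects only coins that meet the helper, and it never inspects the pair $\{\max B,w_1\}$. Call $B$ \emph{easy} if, given its inner coins, an attempt fails with conditional probability at most $\sqrt\eps$. This does not depend on the choice of helper.

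\begin{claim}
Let $x_0<\dots<x_\ell$ and $B_i=\{x_0,\dots,x_i\}$. The piece $B_1$ is always easy. With probability at least $1-\sqrt\eps$, all of $B_1,\dots,B_\ell$ are easy.
\end{claim}

\begin{proof}[Proof of Claim]
Use one helper, lying beyond $x_\ell$, for all the $B_i$. Fix $j\in[n,n']$. The polygon $B_i\cup\{w_1,\dots,w_j\}$ has cyclic order $w_1,\dots,w_j,x_0,\dots,x_i$. As $i$ varies, the events that these polygons are triangulable therefore have the same joint law as the events $A_{j+i}$. So they all hold with probability at least $\Pi_{n,\eta}$. For $k=2$, all $K$ coins $\{x_0,w_j\}$ are closed with probability $(1-p)^K$. Hence, with probability at least $1-\eps$, the attempts on all the $B_i$ succeed.

The piece $B_1$ has no inner coins, so it is easy. Now condition on the inner coins of $B_\ell$. If some $B_i$ is not easy, then some attempt fails with conditional probability greater than $\sqrt\eps$. So this case has probability at most $\eps/\sqrt\eps$.
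\end{proof}

We \emph{cut} a set $x_0<\dots<x_{n'}$ into easy pieces as follows. Examine $B_1,B_2,\dots$ until we meet a piece that is not easy, or have examined $B_\ell$, or reach $x_{n'}$. Cut off the last easy piece found, and start again from its largest element.

Suppose that we cut off $B_i$. We have inspected only coins within $B_{i+1}$, and every inner coin of a later piece contains an element beyond $x_{i+1}$. So each round uses new coins. By the claim, it produces a piece that has $\ell+1$ elements or reaches $x_{n'}$ with conditional probability at least $1/2$. The number $J$ of pieces is thus dominated by the number of fair coin tosses needed for $\lceil n'/\ell\rceil$ heads. This gives
\begin{equation}
\label{pieces}
\e{J^2}\le6\lceil n'/\ell\rceil^2\le100/\eta^2 .
\end{equation}

We can now describe the surfer. Its state is an infinite chain starting at $0$, in two parts. The first part runs from $0$ to some $x$. It is divided into easy pieces, with consecutive pieces sharing an endpoint, and we call it the \emph{stack}. The second part is the \emph{stream} $y,y+1,y+2,\dots$, where $x$ and $y$ are linked. Initially $x=0$, the stack has no pieces, and $y=1$. We maintain the following invariant.
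\begin{quote}
No coin that is contained in the chain and meets the stream has been inspected, except possibly the pair $\{x,y\}$.
\end{quote}

If the stack has no pieces, we say that there is a \emph{renewal at $y$}. We then put the easy piece $\{0,y\}$ on the stack, and let the stream begin at $y+1$. Otherwise, we make an attempt on the top piece $B$, using the first $n'$ elements of the stream as the helper.
\begin{itemize}
\item If the attempt succeeds at $w_j$, then $\min B$ and $w_j$ are linked, by \eqref{paste}. Delete everything between them from the chain. This removes $B$ from the stack, and the stream now begins at $w_j$.
\item If it fails, cut $\{x,w_1,\dots,w_{n'}\}$ into easy pieces and put them on the stack. The stream now begins at $w_{n'}+1$.
\end{itemize}
The invariant is preserved. After a success, the only elements of $B\cup\{w_1,\dots,w_j\}$ left in the chain are the new $x$ and $y$. After a failure, no newly inspected coin meets the new stream.

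By the invariant, an attempt fails with probability at most $\sqrt\eps$, given the past. Let $J$ be the number of pieces that cutting $\{x,w_1,\dots,w_{n'}\}$ would produce, whether or not the attempt fails. By the invariant again, \eqref{pieces} holds conditionally on the past. The number of pieces on the stack changes by $-1$ on success and by $J\le n'$ on failure. By the Cauchy--Schwarz inequality, its conditional drift is at most
\[
-(1-\sqrt\eps)+\frac{10}{\eta}\,\eps^{1/4}\le-\frac12 .
\]
Azuma's inequality shows that the number of steps between consecutive renewals has an exponential tail, uniformly in the past. Each step increases $y$ by at least $1$ and at most $n'$. So there are $C,c>0$ such that, given a renewal at $y$ and the past, the next renewal is at $y+g$ or later with probability at most $Ce^{-cg}$.

Choose $L$ with $\sum_{g>L}Ce^{-cg}\le1/2$, and let $m\ge2$. A union bound over the last renewal before $m-L$ shows that, with probability at least $1/2$, there is a renewal in $[m-L,m-1]$. Stop at the first such renewal, say at $y$. The chain $0,y,y+1,\dots,m$ has at most $L+2$ terms. Its fan triangulation from $m$ needs at most $L$ coins, none of which has been inspected. By \eqref{paste}, $\tau_m\ge p^L/2$.
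\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We may assume that $p<1$. Choose $p'\in(p_c,p)$. Lemmas~\ref{lem:scale} and~\ref{lem:surfer} give $\inf_m\tau_m(p')>0$. Now apply Lemma~\ref{lem:influence}(b) at $p'$ with $\delta=p-p'$.
\end{proof}

\section{Degrees and depths in the recursive search model}
\label{sec:network}

In this section $k=3$, and $G_n$ is generated as in Lemma~\ref{lem:transform}. We use the following classical facts about random recursive trees; see~\cite{Dev} for the first and~\cite{Ald} for the second.
\begin{enumerate}
\item[(R1)] If $L_n$ is the level of a uniformly random vertex of $T_n$, then $L_n/\log n\to1$ in $L^1$.
\item[(R2)] Let $S$ satisfy $\p{S=s}=1/(s(s+1))$ for $s\ge1$. For each finite rooted tree $t$, the proportion of vertices of $T_n$ whose subtree has shape $t$ converges in probability to the probability that $T_S$ has shape $t$. For $s<n$, the expected number of vertices whose subtree has $s$ vertices and shape $t$ is exactly $n\,\p{S=s}\,\p{T_s\text{ has shape }t}$.
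\end{enumerate}
Here $S$ is independent of the trees.

\begin{proof}[Proof of Theorem~\ref{thm:network}]
Let $D_s$ be the in-degree of the root in $G_s$, and let $D=D_S$ with $S$ independent of the graphs. The in-degree of a vertex is determined by its subtree and the coins inside it. Distinct vertices whose subtrees have the same shape have disjoint subtrees. Given $T_n$, their in-degrees are therefore independent and identically distributed. The convergence of the in-degree distribution follows from (R2) and the law of large numbers.

Given $T_n$, a vertex at level $j$ has expected out-degree $\sum_{m\le j}\tau_m$. Writing $e_n$ for the number of edges of $G_n$, we get
\begin{equation}
\label{edges}
\e{e_n/n}=\e{\sum_{m\le L_n}\tau_m}.
\end{equation}

\medskip\noindent\textbf{Case 1: $p<p_c$.}
By Theorem~\ref{thm:sharp}(a), $\tau_m\le C\gamma^m$ for some $\gamma\in(0,1)$. Adding a vertex to $T_i$ multiplies the expectation of $\sum_v\gamma^{\operatorname{level}(v)}$ by $1+\gamma/i$. Hence
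\[
\e{D_s}\le C\prod_{i<s}(1+\gamma/i)=O(s^\gamma).
\]
As $D_s<s$, Markov's inequality gives
\[
\p{D\ge d}\le\frac1d\sum_{s>d}\frac{\e{D_s}}{s(s+1)}=O(d^{\gamma-2}),
\]
which is the required tail bound with $\eps=1-\gamma$.

By (R2), the vertices whose subtrees have more than $s$ vertices have expected total in-degree $O(ns^{\gamma-1}+n^\gamma)$. The other vertices have bounded in-degrees and obey the law of large numbers above. Letting $s\to\infty$ shows that $e_n/n\to\e{D}$ in $L^1$. By \eqref{edges} and (R1), $\e{D}=\chi(p)$.

Let $d(u,v)$ be the least number of steps in a chain from $u$ to $v$. This is a stationary ergodic subadditive family, so by Kingman's theorem $d(0,m)/m$ converges almost surely to a constant $\mu$. Call $i$ a \emph{cut point} if no $u<i<v$ are linked. We have $\tau_m<1$ for $m\ge2$, and $\sum_m m\tau_m<\infty$. By Harris's inequality, $i$ is a cut point with probability at least
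\[
\prod_{m\ge2}(1-\tau_m)^{m-1}>0 .
\]
A chain visits every cut point between its ends, so the ergodic theorem gives $\mu>0$. The depth of a uniformly random vertex is distributed as $d(0,L_n)$, with $L_n$ independent of the coins. By (R1) it is a.a.s.\ $(\mu+o(1))\log n$.

\medskip\noindent\textbf{Case 2: $p>p_c$.}
Now $\tau_m\to1$ by Theorem~\ref{thm:sharp}(b). The out-degree of a vertex is at most its level, and by (R1) the sum of all levels is a.a.s.\ $(1+o(1))\,n\log n$. By \eqref{edges}, this sum exceeds $e_n$ by $o(n\log n)$ in expectation. This proves the claim about $e_n$.

Set $\tau_0=0$. A uniformly random vertex has an edge to the root with probability $\e{\tau_{L_n}}$, which tends to $1$. It follows also that $D_s/s\to1$ in probability. Since $D_s<s$ and $\p{S\ge d}=1/d$, for each fixed $\delta>0$ we have
\[
\frac{1-o(1)}{(1+\delta)d}\le\p{D\ge d}\le\frac1d
\]
as $d\to\infty$. Hence $\p{D\ge d}\sim1/d$.
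\end{proof}

\section{Concluding remarks}
\label{sec:conclude}

We have not determined $p_c(2)$ or $p_c(3)$, and our theorems say nothing about the critical point itself. It would be interesting to know whether the limiting average degree $\chi(p)$ stays bounded as $p$ increases to $p_c$. Below $p_c$ we have only an upper bound for the tail of $D$, and the exact exponent remains open. Above $p_c$ we expect $1-\tau_m$ to decay exponentially, but have proved only a polynomial bound.

Lemma~\ref{lem:transform} depends on searches following edges forwards only, each with the same probability. In the Forest Fire model, searches also follow edges backwards, and the chance of following an edge depends on the degrees. Whether that model has a single sharp transition is not decided by our method.

\section*{Appendix: omitted proof}

\begin{proof}[Proof of Lemma~\ref{lem:influence}]
(a) The event $A_m$ is invariant under the $m+1$ rotations of the polygon. A coin inside the polygon has at most three elements, so it is fixed by at most three rotations. Its orbit therefore contains at least $(m+1)/3$ coins, all equally likely to be pivotal. The claim follows from Russo's formula.

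(b) We use the following consequence of~\cite[Corollary~1.2]{Tal}. There is an absolute constant $c_0>0$ such that, for every $p\in(0,1)$ and every non-trivial increasing event $A$ depending on finitely many coins,
\[
\sum_eI(e)\ge c_0\,\p{A}\,(1-\p{A})\log\frac1{\max_eI(e)},
\]
where $I(e)$ is the probability that $e$ is pivotal for $A$.

If $\tau_m'\le\sqrt m/3$, then (a) gives $\max_eI_m(e)\le m^{-1/2}$, and hence $\tau_m'\ge\frac12c_0\,\tau_m(1-\tau_m)\log m$. Otherwise $\tau_m'\ge\frac13\log m$. With $c_1=\min\{c_0/4,1/6\}$, in both cases
\[
\frac{\mathrm d}{\mathrm dp}\log\frac{\tau_m}{1-\tau_m}\ge2c_1\log m .
\]
So increasing $p$ by $\delta$ multiplies $\tau_m/(1-\tau_m)$ by at least $m^{2c_1\delta}$. If this ratio is at least $m^{-c_1\delta}$ at $p$, it is at least $m^{c_1\delta}$ at $p+\delta$, which proves (b).
\end{proof}

\end{document}
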